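\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\cat}{{\rm cat}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{proof}{\par{\bf Proof.} }{\par}

\title{Zeros of closed 1-forms, homoclinic cycles, \\
and covers by balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of M. Farber: if a closed 1-form
in a class $\xi\in H^1(M;\R)$ on a closed manifold $M$ has a gradient-like vector field
without homoclinic cycles, then the number of its zeros is not less than $\cat(M,\xi)$.
The required cover is obtained by placing an arbitrary small ball around each zero and
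moving it by the flow for a constant time. The proof uses only compactness and induction
on the number of zeros. It also gives the known refinements concerning the size of the cycle
and non-isolated zeros.
\end{abstract}

\section{Introduction}

Novikov's theory \cite{N} bounds from below the number of zeros of a closed 1-form when these
zeros are non-degenerate. For degenerate zeros the situation is different, and it was clarified by
M. Farber \cite{F1}. He attached to a class $\xi\in H^1(M;\R)$ an integer $\cat(M,\xi)$, which for
$\xi=0$ is the Lusternik - Schnirelman category. His main result (\cite{F1}, Theorem 4.1)
says that a closed 1-form in class $\xi$ can have fewer than $\cat(M,\xi)$ zeros only if all its
gradient-like vector fields have homoclinic cycles.

The purpose of this paper is to give a simpler proof of this result, in its full generality
(Theorem \ref{main} below).

The proof in \cite{F1} deforms each point along its trajectory up to the moment when it enters a
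neighborhood of a zero. Most of the work is spent on making this moment depend continuously on
the point. One first constructs gradient-convex neighborhoods of the zeros. One then shows, by
following a sequence of trajectories in a covering space through all its breakings, that
these neighborhoods can be shrunk so as to exclude early returns. Finally, one examines the
entrance times. J. Latschev \cite{L} extended the theorem to non-isolated zeros; the account
of his result in \cite{FS}, \S\S 7, 8, also rests on a construction of flow-convex neighborhoods.
Versions for manifolds with boundary and for non-compact manifolds, which we do not
discuss, are given in \cite{LS} and \cite{Fu}.

We need no special neighborhoods, covering spaces or broken trajectories, and all our
deformations last for a constant time. We work inside the compact set of points whose future
trajectory has energy at most $N$. If there are no homoclinic cycles, some zero is stable
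{\it relative to this set}, although in $M$ it may be a saddle or worse. We remove the basin of this
zero and cover what is left by induction. The points which remain uncovered form a compact part of
the basin, so the flow takes all of them into a ball at one and the same moment.

The ingredients have a history. Sorting the points by the energy of their trajectories is taken
from \cite{F1}. The limit of first exit points in Lemma \ref{trap} is a classical device, familiar from
the theorem of Ura and Kimura \cite{UK} and from the Butler - McGehee lemma, which is combined with a
no-cycle condition in \cite{BFW}. Covering a space inductively by constant time preimages of
neighborhoods is known in the usual Lusternik - Schnirelman theory. The closest argument known to me is
that of M. Razvan (\cite{R}, Lemma 2.2 and Theorem 3.1), who starts from a given Morse
decomposition of an isolated invariant set; see also \cite{W}. The contribution of the present paper
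is to observe that such an induction can be run on the set of bounded energy, directly from
the absence of cycles. None of the results just quoted is used in the proof.

\section{Category and gradient-like vector fields}

In this section we recall the notions of \cite{F1}. Let $\omega$ be a smooth closed 1-form on a
closed smooth manifold $M$, and let $\xi\in H^1(M;\R)$ be its class.

\begin{definition}\label{defcat}
The number $\cat(M,\xi)$ is the smallest $k$ with the following property. For every integer $N>0$
one can write $M$ as a union of open sets $F, F_1,\dots,F_k$, possibly empty, so that
\begin{enumerate}
\item[(a)] the inclusions of $F_1,\dots,F_k$ into $M$ are null-homotopic;
\item[(b)] the inclusion of $F$ into $M$ is the initial map of a homotopy $h_s:F\to M$, $s\in[0,1]$,
such that the integral of $\omega$ over each track $s\mapsto h_s(x)$ is at most $-N$.
\end{enumerate}
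\end{definition}

This number is finite, since $M$ is a finite union of open balls. Forms with infinitely many zeros
therefore need no discussion, and until \S\ref{nonisolated} we suppose that the zeros of $\omega$
are $p_1,\dots,p_k$.

We call a smooth vector field $v$ {\it gradient-like} for $\omega$ if it vanishes at $p_1,\dots,p_k$ and
$\omega(v)>0$ at all other points. In \cite{F1} the field must in addition be a Riemannian gradient
near the zeros. We will not need this.

A {\it homoclinic cycle} of length $n\ge 1$ consists of nonconstant trajectories
$\gamma_1,\dots,\gamma_n$ of $v$, converging in both time directions, with
$\gamma_i(+\infty)=\gamma_{i+1}(-\infty)$ for all $i$ modulo $n$.
The {\it energy} of a trajectory $\gamma$ of $v$ is the number $\int_\gamma\omega\in[0,\infty]$.

We write $x\cdot t$ for the flow of $-v$, and $A\cdot t$ for the image of a set $A\subset M$.
The function $g=\omega(v)$ is non-negative and vanishes exactly at the zeros of $\omega$. Put
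\begin{equation}\label{energy}
E_T(x)=\int_0^T g(x\cdot t)\,dt,\qquad 0\le T\le\infty.
\end{equation}
This quantity is non-decreasing in $T$. For finite $T$ it is continuous in $x$, and the integral of
$\omega$ over the path $x\cdot t$, $0\le t\le T$, equals $-E_T(x)$.

\section{The lower bound for the number of zeros}\label{secmain}

\subsection{Statement of the theorem}

\begin{theorem}[Farber]\label{main}
Suppose that a smooth closed 1-form $\omega$ of class $\xi\in H^1(M;\R)$ on a closed manifold $M$
possesses a gradient-like vector field without homoclinic cycles. Then the number of
zeros of $\omega$ is at least $\cat(M,\xi)$.
\end{theorem}

We will prove a more explicit statement. Choose any open balls $B_j\ni p_j$, $j=1,\dots,k$, with
pairwise disjoint closures.

\begin{theorem}\label{balls}
Let $N>0$, and let $v$ be a gradient-like vector field for $\omega$. Suppose that no homoclinic
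cycle of $v$ consists entirely of trajectories of energy at most $N$. Then there are finite
numbers $T, T_1,\dots,T_k\ge 0$ such that $M$ is covered by the open sets
\begin{equation}\label{cover}
F=\{x\in M;\ E_T(x)>N\},\qquad F_j=B_j\cdot(-T_j),\quad j=1,\dots,k.
\end{equation}
\end{theorem}

Theorem \ref{main} follows at once. Each $F_j$ is diffeomorphic to a ball, which gives condition (a)
of Definition \ref{defcat}, and the homotopy $h_s(x)=x\cdot(sT)$ gives condition (b). If $v$ has no
homoclinic cycles, this applies to every $N$, and so $\cat(M,\xi)\le k$.

For the rest of this section $N$ and $v$ are as in Theorem \ref{balls}.

\subsection{Trapping property}

\begin{lemma}\label{limit}
If $g(x\cdot t)$ is integrable over $[0,\infty)$, then $x\cdot t$ converges to a zero of $\omega$ as
$t\to+\infty$. The same holds for $(-\infty,0]$ and $t\to-\infty$.
\end{lemma}

\begin{proof}
The function $g(x\cdot t)$ is non-negative and integrable, and its derivative is bounded by
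$\max_M|v(g)|$. Hence it tends to $0$, and every accumulation point of $x\cdot t$ is a zero.
As $M$ is compact, $x\cdot t$ eventually stays in $B_1\cup\dots\cup B_k$, and therefore in a
single ball $B_j$. Its only possible accumulation point is then $p_j$. $\Box$
\end{proof}

\medskip
Call a closed set $K\subset M$ {\it admissible} if $E_\infty\le N$ on $K$ and $K\cdot t\subset K$ for
all $t\ge0$. By Lemma \ref{limit}, the forward trajectory of any point of such a set converges
to a zero lying in $K$.

\begin{lemma}\label{trap}
A nonempty admissible set $K$ contains a zero $p_j$ which has an open neighborhood $V\subset M$ with
\begin{equation}\label{stable}
(V\cap K)\cdot t\subset B_j\quad\mbox{for all } t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_j\in K$ be a zero having no such neighborhood. Then there are points $x_n\in K\cap B_j$,
converging to $p_j$, whose forward trajectories leave $B_j$. Let $t_n>0$ be the first time at which
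$x_n\cdot t_n\notin B_j$. Since $p_j$ is a rest point, $t_n\to\infty$. Passing to a subsequence, we may
assume that $x_n\cdot t_n$ converges to a point $y\in\bar B_j-B_j$; this point is not a zero.
For each $t\ge 0$ we have
\[
y\cdot(-t)=\lim_{n\to\infty}x_n\cdot(t_n-t)\ \in\ K\cap\bar B_j.
\]
In particular $E_\infty(y\cdot(-t))\le N$ for all $t\ge0$, so the whole trajectory of $y$ has energy at
most $N$. By Lemma \ref{limit} it converges to zeros in both directions. Its backward limit lies in
$\bar B_j$ and so equals $p_j$. Its forward limit lies in $K$.

Thus, if the Lemma were false, every zero in $K$ would be joined to a zero in $K$ by a nonconstant
trajectory of $-v$ of energy at most $N$. The set of zeros in $K$ is nonempty and finite. Following these
trajectories until a zero is repeated, and reversing the time, we would get a homoclinic cycle
of the kind which we have excluded. $\Box$
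\end{proof}

\subsection{Proof of Theorem \ref{balls}}\label{induction}

We claim that {\it every admissible set $K$ can be covered by sets of the form $B_j\cdot(-T_j)$ with
$T_j\ge0$, using at most one such set for each zero $p_j\in K$.}

We argue by induction on the number of zeros in $K$. If there are none, $K$ is empty. Otherwise take
$p_j$ and $V$ from Lemma \ref{trap}, and let
\[
W=\bigcup_{t\ge0}V\cdot(-t)
\]
be the open set of points whose forward trajectory meets $V$. If $x\cdot t\in W$ for some $t\ge0$,
then $x\in W$. Hence $K-W$ is admissible. It does not contain $p_j$, so by induction it is covered
by sets $B_i\cdot(-T_i)$ with $p_i\in K$, $i\ne j$.

The part $C$ of $K$ lying outside these open sets is a compact subset of $W$. Therefore there is
$T_j\ge 0$ such that each $x\in C$ satisfies $x\cdot t\in V$ for some $t\in[0,T_j]$. As $x\cdot t$ also
lies in $K$, inclusion (\ref{stable}) gives $x\cdot T_j\in B_j$. Thus $C\subset B_j\cdot(-T_j)$, and the
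claim is proved.

Now apply the claim to the set
\[
K_N=\{x;\ E_\infty(x)\le N\}=\bigcap_{T<\infty}\{x;\ E_T(x)\le N\}.
\]
It is closed, and it is admissible since $E_\infty(x\cdot t)\le E_\infty(x)$ for $t\ge0$. We obtain
sets $F_j=B_j\cdot(-T_j)$ covering $K_N$. The complement of their union is compact and is covered by
the open sets $\{E_T>N\}$, which grow with $T$. Hence it lies in one of them, and we take this one
as $F$.

Theorems \ref{balls} and \ref{main} are proved. $\Box$

\begin{example}{\rm
Let $M=S^1$, $\omega=(1-\cos\theta)\,d\theta$ and $v=(1-\cos\theta)\,\partial/\partial\theta$.
There is one zero, $\theta=0$, and one homoclinic orbit, of energy $2\pi$. Here
$E_\infty(\theta)=\theta-\sin\theta$ for $0\le\theta<2\pi$. If $N<2\pi$, then $K_N$ is a closed arc
with the zero as an end point. The zero is unstable in $S^1$, but it traps the nearby points of this arc.
If $N\ge2\pi$, then $K_N=S^1$, and the conclusions of Lemma \ref{trap} and Theorem \ref{balls} both fail.}
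\end{example}

\section{Two refinements}

Here we show that the same proof yields two known strengthenings of Theorem \ref{main}.

\subsection{The energy of the cycle}

The following statement is Theorem 2.7 of \cite{F2}.

\begin{theorem}\label{size}
Suppose that $\omega$ has $k<\cat(M,\xi)$ zeros. Then there is a constant $L$, independent of $v$,
such that each gradient-like vector field $v$ for $\omega$ has a homoclinic cycle of total energy at
most $L$.
\end{theorem}

\begin{proof}
Choose $N$ for which there is no cover $F,F_1,\dots,F_k$ as in Definition \ref{defcat}; this choice
does not involve $v$. By Theorem \ref{balls}, each $v$ has a homoclinic cycle whose trajectories all
have energy at most $N$. A shortest such cycle passes through no zero twice, so its length is at most
$k$. Take $L=kN$. $\Box$
\end{proof}

\subsection{Non-isolated zeros}\label{nonisolated}

Suppose now that the zero set $Z$ of $\omega$ has finitely many connected components $Z_1,\dots,Z_k$.
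Let $c_j$ be the least number of open sets, null-homotopic in $M$, which cover $Z_j$.
Call $v$ gradient-like if its flow preserves $Z$ and $\omega(v)>0$ on $M-Z$. In the definition of
a homoclinic cycle we now take trajectories in $M-Z$, and we read $\gamma(\pm\infty)=Z_j$ as saying
that the distance from $\gamma(t)$ to $Z_j$ tends to $0$ as $t\to\pm\infty$.
The next statement is a form of Latschev's theorem \cite{L}; compare \cite{FS}, Theorem 12.

\begin{theorem}\label{components}
If $c_1+\dots+c_k<\cat(M,\xi)$, then there is a constant $L$ such that each gradient-like vector field
for $\omega$ has a homoclinic cycle, in the above sense, of total energy at most $L$.
\end{theorem}

\begin{proof}
Choose open neighborhoods $B_j\supset Z_j$ with disjoint closures, so small that $B_j$ is covered by
$c_j$ open sets which are null-homotopic in $M$. In \S\ref{secmain} replace $p_j$ by $Z_j$, and the
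condition $p_j\in K$ by $Z_j\cap K\neq\emptyset$.

The proof of Lemma \ref{limit} shows that a half-trajectory of finite energy approaches a single
component $Z_j$. In Lemma \ref{trap} we take for $V$ a neighborhood of $Z_j$, and the points $x_n$
approach $Z_j$. We still have $t_n\to\infty$, because $Z_j$ is compact and invariant; the rest of that
proof is unchanged. In \S\ref{induction} the set $K-W$ misses $Z_j$, so the induction runs on the
number of components which meet $K$. Thus Theorem \ref{balls} remains true.

The map $x\mapsto x\cdot T_j$ is homotopic to the identity. Hence $B_j\cdot(-T_j)$ is covered by $c_j$
open sets which are null-homotopic in $M$, and (\ref{cover}) gives a cover as in Definition \ref{defcat}
with $c_1+\dots+c_k$ null-homotopic members. Choose $N$ for which no such cover exists. As in the proof
of Theorem \ref{size}, we may take $L=kN$. $\Box$
\end{proof}

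\end{document}
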